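\documentclass[11pt]{amsart}
\usepackage{amsopn,amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ngo}{\mathfrak{n}} \nc{\ggo}{\mathfrak{g}} \nc{\rg}{\mathfrak{r}} \nc{\sg}{\mathfrak{s}}
\nc{\pg}{\mathfrak{p}} \nc{\ug}{\mathfrak{u}} \nc{\wg}{\mathfrak{w}} \nc{\cg}{\mathfrak{c}}
\nc{\ag}{\mathfrak{a}} \nc{\hg}{\mathfrak{h}} \nc{\slg}{\mathfrak{sl}} \nc{\spg}{\mathfrak{sp}}
\nc{\glg}{\mathfrak{gl}} \nc{\xg}{\mathfrak{X}} \nc{\dca}{\mathcal{D}} \nc{\lca}{\mathcal{L}}
\nc{\RR}{\mathbb{R}} \nc{\CC}{\mathbb{C}} \nc{\HH}{\mathbb{H}} \nc{\OO}{\mathbb{O}}
\nc{\Gl}{\mathrm{GL}} \nc{\Sl}{\mathrm{SL}} \nc{\SU}{\mathrm{SU}} \nc{\U}{\mathrm{U}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\vp}{\varphi} \nc{\unm}{\tfrac{1}{2}}
\nc{\Hom}{\operatorname{Hom}} \nc{\End}{\operatorname{End}} \nc{\Aut}{\operatorname{Aut}}
\nc{\tr}{\operatorname{tr}} \nc{\Pf}{\operatorname{Pf}} \nc{\dv}{\operatorname{div}}
\nc{\id}{\operatorname{id}} \nc{\Ker}{\operatorname{Ker}} \nc{\ad}{\operatorname{ad}}

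\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Nonsingular algebras and fat distributions]{On nonsingular two-step nilpotent Lie algebras and the equivalence of fat distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A distribution is {\it fat} when its symbol at each point is a nonsingular $2$-step nilpotent Lie algebra. We determine the Tanaka prolongation of every nonsingular algebra with center of dimension at least $3$: its positive part vanishes except for the quaternionic and octonionic Heisenberg algebras. Together with invariant theory, this solves the local equivalence problem for fat distributions of corank at least $3$, with no constancy assumption on the symbol. In particular, every fat distribution of corank at least $5$ carries a canonical linear connection, unless its corank and rank are $(7,8)$ or $(8,16)$. This list of types is sharp. In the remaining types of corank at least $3$, a volume form suffices to determine a connection.
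\end{abstract}

\tableofcontents

\section{Introduction}

Let $\ngo_1$ and $\ngo_2$ be real vector spaces of dimensions $m$ and $n$. A skew-symmetric bilinear map
$$
\mu:\ngo_1\times\ngo_1\longrightarrow\ngo_2
$$
makes $\ngo=\ngo_1\oplus\ngo_2$ a $2$-step nilpotent Lie algebra, which is {\it nonsingular of type $(n,m)$} if $\alpha\circ\mu$ is a symplectic form for every nonzero $\alpha\in\ngo_2^*$. These algebras are the infinitesimal models of fat distributions. If $\dca\subset TM$ is a smooth distribution of rank $m$ and corank $n$, then the bracket of vector fields induces at each point a map $\mu_p:\dca_p\times\dca_p\longrightarrow T_pM/\dca_p$, the {\it symbol}, and $\dca$ is {\it fat} if all its symbols are nonsingular (see \cite{Mnt}). Examples are contact structures, the horizontal distributions of fat bundles, and the left-invariant distribution $\dca_\mu$ defined by $\ngo_1$ on the simply connected group $N$ of a nonsingular algebra.

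Lauret and Oscari \cite{LO} asked how nonsingular algebras can be classified, whether they have canonical inner products, and whether those of $H$-type are the most symmetric. Kaplan and Tiraboschi \cite{KT} studied their automorphisms with the equivalence problem for fat distributions in view. We consider the corresponding questions for the distributions themselves:

\begin{itemize}
\item[(i)] For which nonsingular $\mu$ does $\dca_\mu$ have local symmetries other than translations and automorphisms of $N$?

\item[(ii)] Does a fat distribution, with no metric given, determine a linear connection?

\item[(iii)] When are two fat distributions locally equivalent, and how many symmetries can one of them have?
\end{itemize}

The infinitesimal symmetries of $\dca_\mu$ are described by the {\it Tanaka prolongation} $\ggo(\mu)=\bigoplus_{k\geq -2}\ggo_k$, and question (i) asks when $\ggo_1\ne 0$. The prolongation is infinite-dimensional if $n\leq 2$ and finite-dimensional if $n\geq 3$ (see \cite{GKMV}). For $n\geq 3$, the known examples with $\ggo_1\ne 0$ are the following Heisenberg algebras over the quaternions and the octonions:
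$$
\begin{array}{c|c|c}
\ngo & (n,m) & \ggo(\mu) \\ \hline
\HH^{p,q}\oplus\operatorname{Im}\HH & (3,4(p+q)) & \spg(p+1,q+1) \\
\HH^{2k}\oplus\HH & (4,8k) & \slg(k+2,\HH) \\
\OO\oplus\operatorname{Im}\OO & (7,8) & \mathfrak{f}_{4(-20)} \\
\OO^2\oplus\OO & (8,16) & \mathfrak{e}_{6(-26)}
\end{array}
$$
They are precisely the $H$-type algebras of these types, and we say that they are of {\it division type}. Kaplan and Subils \cite{KS1,KS2} proved that there are no other examples among $H$-type algebras, nor among nilradicals of parabolic subalgebras of simple Lie algebras (see also \cite{AS}). Kruglikov \cite{Kr2} has treated graded algebras on whose first layer $\ggo_0$ acts irreducibly. A nonsingular algebra need not satisfy any of these hypotheses. Our first result answers question (i) in full.

\begin{theorem}\label{A}
Let $\mu$ be a nonsingular algebra of type $(n,m)$, $n\geq 3$. Then $\ggo_1\ne 0$ if and only if $\mu$ is of division type.
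\end{theorem}

Question (ii) presents a different difficulty. The classical constructions of canonical connections \cite{Tnk,Mrm,CS} require a constant symbol, and a normalization condition invariant under its automorphism group. They cover, for instance, quaternionic contact structures (see \cite{Bqr,Dch}). But nonsingular algebras have continuous moduli already in type $(3,8)$ (see \cite{LO}), so the symbol of a fat distribution usually varies. Its automorphism group may jump in dimension, and need be neither compact nor reductive. Varying symbols have been studied for small deformations of the quaternionic and octonionic spheres \cite{AB}, and in the presence of a sub-Riemannian metric \cite{BCM}. We know of no earlier construction for general fat distributions.

Call a nonsingular $\mu$ {\it exceptional} if the closure of its $\Sl_m\times\Sl_n$-orbit contains an algebra of division type. This can only happen in the types listed above, and only if the Pfaffian form of $\mu$ is a multiple of a power of a quadratic form. By a {\it canonical} object we mean one given by a rule, fixed once for each type $(n,m)$, which is rational in a finite jet of the data and commutes with all local diffeomorphisms.

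\begin{theorem}\label{B}
Let $\dca\subset TM$ be a fat distribution of corank $n\geq 3$.
\begin{itemize}
\item[(i)] If no symbol of $\dca$ is exceptional, then $\dca$ has a canonical complement $\dca'$ in $TM$, and $M$ has a canonical linear connection for which $\dca$ and $\dca'$ are parallel.

\item[(ii)] Whatever the symbols are, such a complement and connection are canonically attached to each pair $(\dca,\nu)$, where $\nu$ is a positive smooth density on $M$.
\end{itemize}
In particular, every fat distribution with $n\geq 5$ and $(n,m)\ne(7,8),(8,16)$ carries a canonical linear connection. In every other type in which fat distributions exist, there is one whose local symmetries preserve no linear connection.
\end{theorem}

The connection comes from a normal form in the style of Chern and Moser \cite{CM}, which is unique up to the linear action of $\Gl_m\times\Gl_n$ and is a complete invariant of analytic germs (see Theorem \ref{nf} and Corollary \ref{analytic}). The key point is that the normalization can be chosen for all non-exceptional symbols at once. We obtain it by averaging over a compact form of the whole group $\Gl_m\times\Gl_n$, rather than over the automorphism group of one symbol. This works because nonsingular algebras are semistable, as shown in \cite{LO}, and because Theorem \ref{A} applies to all their degenerations.

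Concerning question (iii), we obtain the following, with no condition on the symbols.

\begin{theorem}\label{C}
Let $\dca$ be a fat distribution of corank $n\geq 3$ on a connected manifold $M$, and let $p\in M$.
\begin{itemize}
\item[(i)] There is a canonical coframe on a finite-dimensional bundle over $M$. Two such distributions are locally equivalent if and only if their coframes are.

\item[(ii)] The group $\Aut(M,\dca)$ is a Lie group. The vector fields preserving $\dca$ form a space of dimension at most $\dim\ggo(\mu_p)$, and if equality holds, then $\dca$ is equivalent to $\dca_{\mu_p}$ near $p$.

\item[(iii)] If $\mu_p$ is not of division type, then this bound is $m+n+\dim\ggo_0(\mu_p)$, and a symmetry $f$ defined on a connected neighborhood of $p$ is determined by $f(p)$ and $df|_{\dca_p}$.
\end{itemize}
\end{theorem}

The inequality in (ii) is a case of a general theorem of Kruglikov \cite{Kr1}, and we include the short proof. The new information in (ii) and (iii) comes from Theorem \ref{A}, which is proved in Section \ref{prol}. Section \ref{git} contains the invariant theory, and Theorems \ref{B} and \ref{C} are proved in Sections \ref{normal} and \ref{sym}.

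\section{Prolongations of nonsingular algebras}\label{prol}

\subsection{Preliminaries}\label{pre}
As in \cite{LO}, we write $V_{n,m}=\Lambda^2\ngo_1^*\otimes\ngo_2$, and we let $G:=\Gl_m\times\Gl_n$ act on it by $(\psi,\vp)\cdot\mu=\vp\mu(\psi^{-1}\cdot,\psi^{-1}\cdot)$. Given inner products on $\ngo_1$ and $\ngo_2$, define $J_\mu(z)$ by $\la J_\mu(z)x,y\ra=\la\mu(x,y),z\ra$. The algebra is of {\it $H$-type} if the inner products can be chosen so that $J_\mu(z)^2=-\|z\|^2I$ for all $z\in\ngo_2$.

The prolongation $\ggo=\ggo(\mu)$ is the largest graded Lie algebra whose negative part is $(\ngo,\mu)$, with $\ggo_{-1}=\ngo_1$ and $\ggo_{-2}=\ngo_2$, and which is {\it transitive}: if $u\in\ggo_k$, $k\geq 0$, and $[u,\ngo_1]=0$, then $u=0$. Thus $\ggo_0$ is the algebra of graded derivations of $\mu$, and $\ggo_1=0$ implies $\ggo_k=0$ for all $k\geq 1$.

For the rest of this section, $\mu$ is nonsingular and $n\geq 3$. We use three known results.

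\begin{itemize}
\item[(a)] There is an inner product on $\ngo_2$ such that every element of $\ggo_0$ which is traceless on $\ngo_1$ is skew-symmetric on $\ngo_2$ \cite[Theorem 2.1]{KT}. We fix it. Each $\delta\in\ggo_0$ then acts on $\ngo_2$ as a scalar $\tau(\delta)$ plus a skew-symmetric map, and $\tr\delta|_\ngo=(n+\tfrac{m}{2})\tau(\delta)$.

\item[(b)] $\dim\ggo<\infty$. Indeed, a $2$-step algebra has infinite-dimensional prolongation if and only if the maps $J_\mu(z)$, for $z$ in some complex hyperplane of $\ngo_2\otimes\CC$, have a common nonzero kernel (see \cite{DR} and \cite[Section 3]{GKMV}). Since $n\geq 3$, every such hyperplane contains a nonzero real vector.

\item[(c)] An $H$-type algebra with $n\geq 3$ has $\ggo_1\ne 0$ if and only if it is of division type, in which case $\ggo$ is the simple Lie algebra listed in the introduction \cite[Theorem 1 and Corollary 1]{KS1}.
\end{itemize}

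Set $\omega_z(x,y):=\la z,[x,y]\ra$. Fix a unit vector $z_0\in\ngo_2$, write $\omega:=\omega_{z_0}$, and define $A_z\in\End(\ngo_1)$ by
$$
\omega_z(x,y)=\omega(A_zx,y).
$$
The map $A_z$ is linear in $z$, self-adjoint with respect to $\omega$, and invertible for $z\ne 0$. Also $A_{z_0}=I$. We will use two simple facts.

\begin{itemize}
\item[(d)] If $\delta\in\ggo_0$ acts on $\ngo_2$ as a scalar, then it commutes on $\ngo_1$ with every $A_z$. Indeed, $\delta-\unm\tau(\delta)I$ is skew-adjoint for all the forms $\omega_z$.

\item[(e)] The $\omega_z$-orthogonal of a subspace $\wg\subset\ngo_1$ is the $\omega$-orthogonal of $A_z\wg$. If it is the same for all $z\ne 0$, then both $\wg$ and its orthogonal are invariant under every $A_z$.
\end{itemize}

For $w\perp z_0$, consider the self-adjoint map $T_w:=A_w^2+\|w\|^2I$, and set
$$
\cg:=\bigcap_{w\perp z_0}\Ker T_w\subset\ngo_1.
$$
Any map which commutes with all the $A_z$ preserves $\cg$.

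\begin{lemma}\label{cliff}
If $\cg=\ngo_1$, then $\mu$ is of $H$-type.
\end{lemma}

\begin{proof}
Let $w_i$ run over an orthonormal basis of $z_0^\perp$. The maps $A_{w_i}$ are anticommuting complex structures, so they generate a finite group, and they are skew-symmetric for some inner product $(\cdot,\cdot)$ on $\ngo_1$. Write $\omega(x,y)=(Kx,y)$. The self-adjointness of $A_{w_i}$ gives $KA_{w_i}=-A_{w_i}K$, so $|K|=(-K^2)^{1/2}$ commutes with each $A_{w_i}$. For the inner product $(|K|\cdot,\cdot)$ we have $J_\mu(z)=J_0A_z$, where $J_0=|K|^{-1}K$ is a complex structure anticommuting with the $A_{w_i}$. If $z=tz_0+w$ with $w\perp z_0$, then $J_\mu(z)^2=-(t-A_w)(t+A_w)=-\|z\|^2I$.
\end{proof}

\subsection{The first prolongation}
The Jacobi identity gives
\begin{equation}\label{jac}
[[u,x],z]=[[u,z],x], \qquad u\in\ggo_1,\quad x\in\ngo_1,\quad z\in\ngo_2.
\end{equation}

\begin{lemma}\label{first}
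Let $u\in\ggo_1$. Then $[u,z_0]\in\cg$, and $\tau([u,x])=\omega([u,z_0],x)$ for all $x\in\ngo_1$. If $u\ne 0$, then $[u,z]\ne 0$ for every nonzero $z\in\ngo_2$.
\end{lemma}

\begin{proof}
Taking the inner product of \eqref{jac} with $z$, we obtain $\tau([u,x])\|z\|^2=\omega(A_z[u,z],x)$. The case $z=z_0$ is the formula in the statement, and so
\begin{equation}\label{key}
A_z[u,z]=\|z\|^2[u,z_0], \qquad\forall z\in\ngo_2.
\end{equation}
Put $z=z_0+tw$, $w\perp z_0$, and compare coefficients of $t$. This gives $[u,w]=-A_w[u,z_0]$ and $A_w[u,w]=\|w\|^2[u,z_0]$, whence $[u,z_0]\in\cg$.

Suppose now that $[u,z]=0$ for some $z\ne 0$. Then $[u,\ngo_2]=0$ by \eqref{key}. It follows that $\beta(x,y):=[[u,x],y]$ is symmetric in $x,y\in\ngo_1$, and by \eqref{jac} that each $[u,x]$ vanishes on $\ngo_2$. By (d), $\beta(x,A_zy)=A_z\beta(x,y)$, and the same holds in the first argument by symmetry. Therefore
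$$
A_zA_{z'}\beta(x,y)=\beta(A_zx,A_{z'}y)=A_{z'}A_z\beta(x,y).
$$
Thus the span of the values of $\beta$ is an invariant subspace on which the $A_z$ commute. If it were nonzero, the $A_z$ would have a common complex eigenvector. The eigenvalue would be a real linear map $\ngo_2\longrightarrow\CC$, which has a nonzero kernel since $n\geq 3$. This contradicts the invertibility of the $A_z$. Hence $\beta=0$, and $u=0$ by transitivity.
\end{proof}

Theorem \ref{A} follows from (c) and the next result. The use of the radical in the first step of its proof is adapted from the treatment of conformal vector fields in \cite{CO}.

\begin{theorem}\label{main}
Let $\mu$ be nonsingular with $n\geq 3$. Then $\ggo_k=0$ for all $k\geq 3$, and if $\ggo_1\ne 0$, then $\mu$ is of $H$-type.
\end{theorem}

\begin{proof}
The radical $\rg$ of $\ggo$ is graded. By \cite{Mst}, there is a Levi subalgebra $\sg$ invariant under the dilations, that is, a graded one. Set $\pg:=\sg_{-1}$, so that $\ngo_1=\pg\oplus\rg_{-1}$.

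\smallskip
{\it Step 1.} The elements of $[\ggo,\rg]$ act nilpotently on $\ggo$, and by (a) an element of $\ggo_0$ which is nilpotent on $\ngo_2$ vanishes there. Hence, for $u\in\ggo_1$, $x\in\ngo_1$ and $z\in\ngo_2$,
\begin{equation}\label{rad}
[[u,x],z]=[[u,z],x]=0 \qquad\mbox{whenever}\quad u\in\rg \quad\mbox{or}\quad x\in\rg.
\end{equation}
For $u\in\rg_1$ this forces $[u,z]=0$, so $\rg_1=0$ by Lemma \ref{first}. By transitivity, $\rg_k=0$ and $\ggo_k=\sg_k$ for all $k\geq 1$. The Killing form of $\sg$ puts $\sg_k$ and $\sg_{-k}$ in duality. Thus $\ggo_k=0$ for $k\geq 3$, and $\dim\ggo_1=\dim\pg$.

From now on we assume $\ggo_1\ne 0$. By Lemma \ref{cliff}, it suffices to prove that $\cg=\ngo_1$.

\smallskip
{\it Step 2.} Let $\ug:=[\ggo_1,\ngo_2]$. For $z\ne 0$, the $\omega_z$-orthogonal of $\rg_{-1}$ has dimension $\dim\pg$, and it contains $\ug$ by \eqref{rad}. On the other hand, $\ug$ contains $[\ggo_1,z_0]$, which has dimension $\dim\pg$ and lies in $\cg$ by Lemma \ref{first}. These three spaces therefore coincide. In particular,
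$$
\ug\subset\cg, \qquad \dim\ug=\dim\pg,
$$
and the $\omega$-orthogonal of $\ug$ is $\rg_{-1}$. If $\rg_{-1}=0$, then $\ug=\ngo_1$ and we are done.

\smallskip
{\it Step 3.} Suppose that $\rg_{-1}\ne 0$. By nonsingularity, $\ngo_2=[\rg_{-1},\ngo_1]\subset\rg$. Hence $\ug\subset\rg_{-1}$ and $[\pg,\pg]\subset\sg_{-2}=0$.

Let $\rg'\subset\rg$ be the $\sg$-submodule generated by $\ngo_2$. It is graded, and $\rg'_{-1}=\ug$ by the Poincar\'e--Birkhoff--Witt theorem. There is an $\sg$-equivariant projection of $\rg$ onto $\rg'$, and its component of degree zero is another one. So $\rg=\rg'\oplus\rg''$ for a graded $\sg$-submodule $\rg''$. Setting $\wg:=\rg''_{-1}$, we have
$$
\ngo_1=\pg\oplus\ug\oplus\wg, \qquad [\pg,\wg]\subset\rg''_{-2}=0.
$$
By counting dimensions, the $\omega_z$-orthogonal of $\pg$ is $\pg\oplus\wg$ for all $z\ne 0$. By (e), $\pg$ is invariant under the $A_z$, and so under the $T_w$. Since $\omega(T_w\pg,\ug)=\omega(\pg,T_w\ug)=0$, we get $T_w\pg\subset\pg\cap\rg_{-1}=0$. That is, $\pg\subset\cg$.

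\smallskip
{\it Step 4.} Take a nonzero $x\in\pg$. By the graded form of the Jacobson--Morozov theorem, it belongs to an $\slg_2$-triple $(u,h,x)$ with $u\in\sg_1$ and $h=[u,x]\in\sg_0$. Since $\ad h$ is diagonalizable over $\RR$, it acts on $\ngo_2$ as the scalar $\tau:=\tau(h)$. We have $\tau\ne 0$. Otherwise $\ngo_2$ would be annihilated by $x$ and $h$, hence by $u$, contrary to Lemma \ref{first}.

We claim that $[h,\ngo_1]\subset\cg$. By (d), $h$ preserves $\cg$, which contains $\pg\oplus\ug$. If $y\in\wg$, then $[x,y]=0$, and so
$$
[h,y]=[[u,x],y]=[[u,y],x].
$$
The derivation $[u,y]$ vanishes on $\ngo_2$ by \eqref{rad}, so it preserves $\cg$ by (d). Since $x\in\cg$, the claim follows.

Let $E_a\subset\ngo_1$ be the eigenspace of $h$ with eigenvalue $a$. By the claim, $E_a\subset\cg$ for $a\ne 0$. The form $\omega$ pairs $E_a$ and $E_b$ trivially unless $a+b=\tau$, so it puts $E_0$ and $E_\tau$ in duality. Finally, $T_wE_0\subset E_0$ by (d), and $\omega(T_wE_0,E_\tau)=\omega(E_0,T_wE_\tau)=0$. Thus $E_0\subset\cg$ as well, and $\cg=\ngo_1$.
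\end{proof}

\section{Degenerations of nonsingular algebras}\label{git}

Let $S:=\Sl_m\times\Sl_n$. We use the following results of real invariant theory, for which see also \cite[Section 2.3]{LO}. The closure of an $S$-orbit in $V_{n,m}$ contains a unique closed $S$-orbit \cite{RS}. If $S\cdot\lambda$ is closed, then the orbit of $\lambda$ under the complex group $S_\CC$ is Zariski closed in $V_{n,m}\otimes\CC$ \cite[Corollary 5.3]{Brk}.

\subsection{Exceptional algebras}
The {\it Pfaffian form} of $\mu$ is $f_\mu(z)=\Pf J_\mu(z)$. It has degree $m/2$, and $\mu$ is nonsingular if and only if $f_\mu$ vanishes only at $0$. The next lemma uses the estimate by which semistability is proved in \cite[Section 2.2]{LO}.

\begin{lemma}\label{deg}
If $\mu$ is nonsingular and $\lambda\in\overline{S\cdot\mu}$, then $f_\lambda\in\Sl_n\cdot f_\mu$. In particular, $\lambda$ is nonsingular.
\end{lemma}

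\begin{proof}
If $(\psi_k,\vp_k)\cdot\mu\to\lambda$ with $(\psi_k,\vp_k)\in S$, then $f_\mu\circ\vp_k^t\to f_\lambda$. Since $|f_\mu(z)|\geq C\|z\|^{m/2}$ for some $C>0$, the sequence $\vp_k$ is bounded, and so a subsequence converges in $\Sl_n$.
\end{proof}

\begin{definition}
A nonsingular algebra $\mu$ with $n\geq 3$ is {\it exceptional} if $\overline{S\cdot\mu}$ contains an algebra of division type.
\end{definition}

This property depends only on the isomorphism class of $\mu$. By \cite[Section 2.4]{LO}, a nonsingular algebra has a closed $S$-orbit exactly when it admits a nilsoliton, and $H$-type algebras do. So every nonsingular algebra degenerates to a nilsoliton in an essentially unique way, and it is exceptional when this limit is of division type.

\begin{example}
By Lemma \ref{deg}, the Pfaffian form of an exceptional algebra is a multiple of a power of a quadratic form. Thus no algebra with Pfaffian form $x^4+y^4+z^4$ is exceptional. The converse fails. The algebra of type $(3,8)$ attached in \cite{LO} to the irreducible representation of $\mathfrak{su}(2)$ on $\RR^8$ has Pfaffian form $9(x^2+y^2+z^2)^2$. It is a nilsoliton which is not of $H$-type, so it is not exceptional.
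\end{example}

\subsection{Equivariant left inverses}
The next result replaces the usual choice of an invariant complement for a single symbol.

\begin{proposition}\label{inverse}
Let $E$, $F$ be finite-dimensional rational representations of $G$, and let $L:V_{n,m}\longrightarrow\Hom(E,F)$ be a $G$-equivariant polynomial map. Set
$$
\Omega:=\{\mu\in V_{n,m}: L(\lambda) \mbox{ is injective for all } \lambda\in\overline{S\cdot\mu}\}.
$$
Then $\Omega$ is open, and there is a $G$-equivariant rational map $P:\Omega\longrightarrow\Hom(F,E)$, whose denominator has no zero in $\Omega$, such that $P(\mu)L(\mu)=\id_E$.
\end{proposition}

\begin{proof}
We complexify all the data. Let $\ag$ be the set of polynomials $I$ on $V_{n,m}\otimes\CC$ such that $I\cdot\id_E=QL$ for some polynomial map $Q$ with values in $\Hom(F,E)\otimes\CC$. It is an ideal, stable under $G_\CC$ and under complex conjugation. By Cramer's rule it contains the minors of $L$ of size $\dim E$. Its zero set is therefore exactly the set $\Sigma$ of points at which $L$ is not injective.

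Let $\mu\in\Omega$, and let $S\cdot\lambda$ be the closed orbit in $\overline{S\cdot\mu}$. The Zariski closed set $S_\CC\cdot\lambda$ does not meet $\Sigma$. By the Nullstellensatz, some $I\in\ag$ is identically $1$ on $S_\CC\cdot\lambda$. After averaging over $\SU(m)\times\SU(n)$, we may assume that $I$ is $S_\CC$-invariant, and then $I(\mu)=1$. Since $G_\CC$ contains all rescalings of $V_{n,m}\otimes\CC$, the homogeneous components of $I$ lie in $\ag$, and so do their real and imaginary parts. Hence $\ag$ contains a real homogeneous $S$-invariant which does not vanish at $\mu$.

By the Hilbert basis theorem, there are finitely many such invariants $I_1,\dots,I_q$ with no common zero in $\Omega$. Conversely, if $I_j(\mu)\ne 0$, then $I_j$ has no zero in $\overline{S\cdot\mu}$, and so $\mu\in\Omega$. This shows that $\Omega$ is open. Replacing the $I_j$ by powers, we may assume that they have the same degree $emn$ (if one of them is constant, we keep only that one and take $e=0$). As $G_\CC$ is generated by $S_\CC$ and pairs of scalars,
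$$
I_j(g\cdot\mu)=\chi(g)I_j(\mu), \qquad \chi(\psi,\vp):=(\det\psi)^{-2en}(\det\vp)^{em}.
$$
Choose polynomial maps $Q_j$ with $Q_jL=I_j\cdot\id_E$, and define
$$
P_j(\mu):=\int_{\U(m)\times\U(n)}\chi(g)^{-1}\,g^{-1}Q_j(g\cdot\mu)\,g\;dg,
$$
where $dg$ is the Haar probability measure. These are polynomial maps, and the equivariance of $L$ gives $P_jL=I_j\cdot\id_E$. Moreover, $P_j(g\cdot\mu)=\chi(g)\,gP_j(\mu)g^{-1}$ for $g\in\U(m)\times\U(n)$, and hence for $g\in G_\CC$ by analytic continuation. For real $\mu$ and $g$, both identities remain true if $P_j$ is replaced by its real part. The map
$$
P:=\frac{I_1P_1+\dots+I_qP_q}{I_1^2+\dots+I_q^2}
$$
then has the required properties.
\end{proof}

\section{Normal forms and canonical connections}\label{normal}

\subsection{Adapted charts}
We give weight $1$ to the coordinates $x\in\ngo_1$ and weight $2$ to the coordinates $z\in\ngo_2$. Degrees of polynomials on $\ngo$ are understood in this sense. For each integer $k$, consider the following representations of $G$:

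\begin{itemize}
\item $\xg_k$, the polynomial vector fields on $\ngo$ whose components in $\ngo_1$ and $\ngo_2$ are homogeneous of degrees $k+1$ and $k+2$, respectively;

\item $\Gamma_k$, the homogeneous polynomial maps $\ngo\longrightarrow\Hom(\ngo_1,\ngo_2)$ of degree $k+1$;

\item $R_k$, the homogeneous polynomials of degree $k$.
\end{itemize}

In exponential coordinates, $\dca_\mu$ is the kernel of $\theta_\mu:=dz-\unm\mu(x,dx)$, and it is spanned by the fields $X_v:=\partial_v+\unm\mu(x,v)$, $v\in\ngo_1$. Define
$$
L_k(\mu):\xg_k\longrightarrow\Gamma_k, \qquad (L_k(\mu)\xi)(v):=\theta_\mu([\xi,X_v]).
$$
This map is polynomial and $G$-equivariant in $\mu$. Its kernel consists of the fields in $\xg_k$ which preserve $\dca_\mu$. For nonsingular $\mu$, these kernels form a graded Lie algebra isomorphic to $\ggo(\mu)$ (see \cite{Tnk} and \cite[Section 2]{Ymg}), so we identify
\begin{equation}\label{ker}
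\Ker L_k(\mu)=\ggo_k(\mu).
\end{equation}
The negative part corresponds to the right-invariant vector fields, and $\ggo_0$ to linear ones.

Let $\dca$ be a fat distribution of type $(n,m)$ on $M$. A {\it formal chart} at $p$ is the infinite jet at $0$ of a local diffeomorphism $c:(\ngo,0)\longrightarrow(M,p)$. If $dc(\ngo_1)=\dca_p$, then the pull-back of $\dca$ is the kernel of a unique formal $1$-form
$$
\theta=dz-\gamma(x,z)\,dx, \qquad \gamma=\gamma_0+\gamma_1+\cdots, \qquad \gamma_k\in\Gamma_k.
$$
Here $\gamma_0(x)v$ is bilinear in $x,v\in\ngo_1$. We call $c$ {\it adapted} if $\gamma_0$ is skew-symmetric. In that case $\gamma_0=\unm\mu$, where $\mu=\mu_c\in V_{n,m}$ represents the symbol $\mu_p$.

A formal change of chart whose differential preserves $\ngo_1$ has the form $h=h_0+h_1+\cdots$, with $h_k\in\xg_k$ and $h_0(x,z)=(\psi x,\vp z+q(x))$, where $q$ is quadratic. It replaces $\gamma_0(x)v$ by $\vp^{-1}(\gamma_0(\psi x)\psi v-dq_x(v))$. So adapted charts exist, in smooth local families, and those at $p$ are permuted simply transitively by the group
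$$
H:=G\ltimes H_1, \qquad\mbox{where}\quad H_k:=\{\id+h_k+h_{k+1}+\cdots\}.
$$
Replacing $c$ by $c\circ g^{-1}$, $g\in G$, replaces $\mu$ and $\gamma_k$ by $g\cdot\mu$ and $g\cdot\gamma_k$. If a positive density $\nu$ is given, we write
$$
c^*\nu=e^{\rho_0+\rho_1+\cdots}\,|dx\,dz|, \qquad \rho_k\in R_k.
$$
Then $\rho_k$ is likewise replaced by $g\cdot\rho_k$ for $k\geq 1$.

\begin{lemma}\label{change}
Let $c$ be adapted and let $h=\id+\xi+\cdots\in H_k$, with $\xi\in\xg_k$ and $k\geq 1$. Replacing $c$ by $c\circ h$ does not change $\gamma_j$ or $\rho_j$ for $j<k$. It adds $L_k(\mu)\xi$ to $\gamma_k$ and $\dv\xi$ to $\rho_k$.
\end{lemma}

\begin{proof}
Give $dx$ and $dz$ the weights $1$ and $2$. Then $\theta$ is $\theta_\mu$ plus terms of weight at least $3$, so $h^*\theta\equiv\theta+\lca_\xi\theta_\mu$ modulo terms of weight at least $k+3$. Evaluating on the $X_v$, we find that
$$
\lca_\xi\theta_\mu=a\,\theta_\mu-(L_k(\mu)\xi)\,dx,
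$$
where $a$ is $\End(\ngo_2)$-valued and homogeneous of degree $k$. Multiplying $h^*\theta$ by the inverse of its coefficient of $dz$ gives $\theta-(L_k(\mu)\xi)\,dx$, modulo terms of weight at least $k+3$. For the density, note that $\rho\circ h-\rho$ and $\log\det dh-\dv\xi$ only have terms of degree at least $k+1$.
\end{proof}

\begin{lemma}\label{inj}
Let $\mu$ be nonsingular with $n\geq 3$, and let $\lambda\in\overline{S\cdot\mu}$.
\begin{itemize}
\item[(i)] If $\mu$ is not exceptional, then $L_k(\lambda)$ is injective for all $k\geq 1$.

\item[(ii)] The map $(L_k(\lambda),\dv):\xg_k\longrightarrow\Gamma_k\oplus R_k$ is injective for all $k\geq 1$.

\item[(iii)] $L_k(\lambda)$ is injective for all $k\geq 3$.
\end{itemize}
\end{lemma}

\begin{proof}
The algebra $\lambda$ is nonsingular by Lemma \ref{deg}. Parts (i) and (iii) follow from \eqref{ker} and Theorems \ref{A} and \ref{main}.

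The divergence-free elements of $\ggo(\lambda)$ form a graded subalgebra containing $\ggo_{-1}$. By transitivity, it is enough to prove (ii) for $k=1$. If $u\in\ggo_1$ is divergence-free, then so is each $[u,x]\in\ggo_0$, $x\in\ngo_1$, which means that it is traceless on $\ngo$. Thus $\tau([u,x])=0$ for all $x$, by (a) of Section \ref{pre}, and Lemma \ref{first} gives $u=0$.
\end{proof}

\subsection{Normal forms}
For each type $(n,m)$ with $n\geq 3$ and each $k\geq 1$, we fix once and for all equivariant left inverses $P_k$ of $L_k$ and $\widetilde{P}_k$ of $(L_k,\dv)$, as in Proposition \ref{inverse}. By Lemma \ref{inj}, $P_k$ is defined at every non-exceptional algebra, and at every nonsingular algebra if $k\geq 3$. The map $\widetilde{P}_k$ is defined at every nonsingular algebra.

\begin{theorem}\label{nf}
Let $\dca$ be a fat distribution of corank $n\geq 3$ on $M$, and let $p\in M$.
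\begin{itemize}
\item[(i)] If $\mu_p$ is not exceptional, then there are adapted charts at $p$ such that $P_k(\mu)\gamma_k=0$ for all $k\geq 1$. They form a single $G$-orbit.

\item[(ii)] If a positive density is given, then there are adapted charts at $p$ such that $\widetilde{P}_k(\mu)(\gamma_k,\rho_k)=0$ for all $k\geq 1$. They form a single $G$-orbit.

\item[(iii)] Each $H_3$-orbit of adapted charts at $p$ contains exactly one chart such that $P_k(\mu)\gamma_k=0$ for all $k\geq 3$.
\end{itemize}
In each case, every finite jet of the chart is a rational function, without poles, of finite jets of the data and of an initial adapted chart.
\end{theorem}

\begin{proof}
Suppose that an adapted chart satisfies the condition in (i) in all degrees less than $k$. By Lemma \ref{change}, its composition with $\id-P_k(\mu)\gamma_k\in H_k$ satisfies it in all degrees up to $k$. The successive corrections converge formally, so each $H_1$-orbit contains a chart as in (i), with the stated dependence on the data.

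If both $c$ and $c\circ h$ satisfy the condition, where $h=\id+\xi+\cdots\in H_k$, then $\xi=P_k(\mu)L_k(\mu)\xi=0$. By induction on $k$, $h=\id$. So each $H_1$-orbit contains exactly one such chart. The group $G$ preserves the condition, because the $P_k$ are equivariant, and it permutes the $H_1$-orbits transitively. This proves (i). Part (ii) is proved in the same way with $\widetilde{P}_k$, and part (iii) by starting the induction at $k=3$.
\end{proof}

We call the charts in (i) and (ii) {\it normal}, and the series $\gamma$ in (i) a {\it normal form} of $\dca$ at $p$.

\subsection{The connection}

\begin{proof}[Proof of Theorem \ref{B}]
We treat parts (i) and (ii) together. Let $c$ be a normal chart at $p$. Set $\dca'_p:=dc(\ngo_2)$, and let $\nabla^0$ be the torsion-free connection whose Christoffel symbols at $p$ vanish in the chart $c$, for each $p$. Two normal charts at $p$ differ by a linear map preserving $\ngo_1$ and $\ngo_2$, so $\dca'$ and $\nabla^0$ are well defined. By Theorem \ref{nf}, they are rational in finite jets of the data, and in particular smooth. A diffeomorphism $f$ which transports the data takes a normal chart $c$ to the normal chart $f\circ c$, so they are canonical. If $\pi$ and $\pi'$ are the projections of $TM=\dca\oplus\dca'$, then
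$$
\nabla_XY:=\pi\nabla^0_X(\pi Y)+\pi'\nabla^0_X(\pi'Y)
$$
is a canonical connection for which $\dca$ and $\dca'$ are parallel.

If $n\geq 5$ and $(n,m)\ne(7,8),(8,16)$, then there are no algebras of division type, hence no exceptional ones. Any other type in which nonsingular algebras exist has $n\leq 2$, or is one of $(3,4k)$, $(4,8k)$, $(7,8)$, $(8,16)$ (see the table in \cite[Section 2]{LO}). It thus contains an algebra $\mu$ with $\ggo_2\ne 0$, namely a real or complex Heisenberg algebra or an algebra of division type. A nonzero field in $\ggo_2\subset\xg_2$ preserves $\dca_\mu$ and has vanishing ordinary $1$-jet at $0$. Such a field cannot preserve a linear connection.
\end{proof}

\begin{example}
For a non-exceptional $\mu$, the left translates of the exponential chart are normal for $\dca_\mu$. The complement $\dca'$ is given by the center, $\nabla^0_XY=\unm[X,Y]$ on left-invariant fields, and $\nabla$ is the flat connection which makes these fields parallel.
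\end{example}

\begin{corollary}\label{analytic}
Consider fat distributions of the same type, with $n\geq 3$ and no exceptional symbols.
\begin{itemize}
\item[(i)] A diffeomorphism between connected manifolds is an equivalence if and only if it is affine for the canonical connections and matches the distributions at one point.

\item[(ii)] Two real analytic germs are analytically equivalent if and only if their normal forms lie in the same $G$-orbit.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) holds because the connections are canonical and the distributions are parallel. In part (ii), the condition is necessary by Theorem \ref{nf}. If it holds, then there is a formal equivalence $F$ between the germs, say at $p$ and $p'$. The canonical connections are analytic, and $F$ matches their Taylor series. So $F$ is the Taylor series of the analytic map $\exp_{p'}\circ\,dF\circ\exp_p^{-1}$. This map matches the distributions to infinite order at $p$, and therefore near $p$.
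\end{proof}

The next example shows why one must look at the degenerations of the symbol, and not only at its own prolongation.

\begin{example}\label{bad}
Let $\mu_0$ be the algebra $\HH^{1,1}\oplus\operatorname{Im}\HH$, and write $\ngo_1=W_+\oplus W_-$ as a sum of two null quaternionic lines. There is an $\slg_2$-triple $(e,h,f)$ in $\spg(1,1)\subset\ggo_0(\mu_0)$, acting trivially on $\ngo_2$, such that $h=\pm 1$ on $W_\pm$, $e(W_+)=0$ and $e(W_-)=W_+$. Take a unit vector $w\perp z_0$, so that $A_w$ is a complex structure on $W_-$, and a $2$-form $b$ on $W_-$ which is not of type $(1,1)$. Extend $b$ by zero on $W_+$ and set
$$
\mu:=\mu_0+b\otimes w.
$$
Then $e$ is a derivation of $\mu$, and $b\otimes w$ has $h$-weight $2$. So $\mu$ degenerates to $\mu_0$ and has the same Pfaffian form, and it is exceptional. For $\mu$ we have $\omega(T_w\cdot,\cdot)=b(A_w\cdot,\cdot)+b(\cdot,A_w\cdot)\ne 0$, so $\mu$ is not of $H$-type. By Theorem \ref{A}, $L_1(\mu)$ is injective.

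However, $L_1(\mu)$ has no left inverse commuting with $e$. Indeed, $\ggo_1(\mu_0)\simeq\ngo_1^*$ contains a nonzero $u$ of weight $-1$ with $f\cdot u=0$, and then $u\notin e\cdot\xg_1$. On the other hand, $L_1(\mu)u=(L_1(\mu)-L_1(\mu_0))u$ is a sum of vectors of positive weight, so it lies in $e\cdot\Gamma_1$. Thus no equivariant normalization as in Theorem \ref{nf}, (i) exists at $\mu$.
\end{example}

\begin{remark}
Our connection depends on the choice of the maps $P_k$, made once for each type, and we have no closed formula for it. We have also not determined for which exceptional symbols that are not of division type the density in Theorem \ref{B}, (ii) is really needed.
\end{remark}

\section{Symmetries of fat distributions}\label{sym}

We now allow arbitrary symbols.

\begin{proof}[Proof of Theorem \ref{C}]
(i) Let $B\longrightarrow M$ be the bundle of $H_3$-orbits of adapted charts. It is a principal bundle for the finite-dimensional group $H/H_3$. Theorem \ref{nf}, (iii) assigns to each $b\in B$ a formal chart $c(b)$, all of whose finite jets depend smoothly on $b$. A vector $\dot b\in T_bB$ thus determines a formal vector field
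$$
\kappa=(dc)^{-1}\circ\dot c=\sum_{k\geq -2}\kappa_k, \qquad \kappa_k\in\xg_k,
$$
on $\ngo$. Let $\kappa_0'\in\glg_m\oplus\glg_n$ be the linear part of $\kappa_0$, and define
$$
\varpi(\dot b):=(\kappa(0),\kappa_0',\kappa_1,\kappa_2)\in\ngo\oplus(\glg_m\oplus\glg_n)\oplus\xg_1\oplus\xg_2.
$$
The first component is the projection of $\dot b$ to $TM$, read in the chart $c(b)$. If it vanishes, then $\dot b$ is vertical, and the other components form the corresponding element of the Lie algebra of $H/H_3$. Hence $\varpi$ is a coframe on $B$.

An equivalence $f$ lifts to $B$ by $c\mapsto f\circ c$. This does not change the series $\gamma$, so the lift preserves $\varpi$. Conversely, the vertical distribution of $B$ is defined by $\kappa(0)=0$, and the preimage of $\dca$ by $\kappa(0)\in\ngo_1$. So any local diffeomorphism matching two such coframes locally covers an equivalence of the distributions.

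A map of a connected manifold which preserves a coframe is determined by its value at one point, and the same holds for vector fields. Consequently, a local symmetry or infinitesimal symmetry of $\dca$ with connected domain is determined by its infinite jet at any one point.

\smallskip
(ii) Fix an adapted chart at $p$ and write $\mu=\mu_c$. A nonzero vector field preserving $\dca$ has a nonzero Taylor series $\xi_k+\xi_{k+1}+\cdots$, with $\xi_j\in\xg_j$ and $\xi_k\ne 0$. The lowest order term of the equation which expresses the invariance of $\dca$ is $L_k(\mu)\xi_k=0$, so $\xi_k\in\ggo_k$. Filtering the infinitesimal symmetries by $k$, we see that the associated graded space embeds in $\ggo(\mu)$. This proves the inequality. Since the infinitesimal symmetries form a finite-dimensional Lie algebra, $\Aut(M,\dca)$ is a Lie group by Palais' theorem \cite[Chapter I, Theorem 3.1]{Kbs}.

If equality holds, then some infinitesimal symmetry has the form $\xi=E+\xi_1+\xi_2+\cdots$, where $E=x\partial_x+2z\partial_z$ generates the dilations. As $\ad E$ acts on $\xg_k$ by the scalar $k$, an element of $H_1$ conjugates $\xi$ to $E$ formally. A formal conjugacy between smooth vector fields at a hyperbolic zero is the Taylor series of a smooth one \cite{Str,Chn}. So there is a smooth chart with adapted Taylor series in which $\xi=E$. In this chart, $\gamma(tx,t^2z)=t\gamma(x,z)$ for $0<t\leq 1$. Hence $\gamma=\gamma_0$, that is, $\dca=\dca_\mu$ near $p$.

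\smallskip
(iii) By Theorem \ref{A}, $\ggo_k(\mu)=0$ for all $k\geq 1$, which gives the value of the bound. For the last assertion, it suffices to show that a symmetry $f$ with $f(p)=p$ and $df|_{\dca_p}=\id$ has the infinite jet of the identity at $p$. Since $\mu_p$ is onto, $f$ also induces the identity on $T_pM/\dca_p$. So $f\circ c=c\circ h$ with $h\in H_1$, and the charts $c$ and $c\circ h$ have the same series $\gamma$. If $h=\id+\xi+\cdots\in H_k$, then $L_k(\mu)\xi=0$ by Lemma \ref{change}, and so $\xi=0$. By induction, $h=\id$.
\end{proof}

For left-invariant distributions we obtain a Liouville theorem, which is the geometric form of the answer to question (i).

\begin{corollary}
Let $\mu$ be a nonsingular algebra with $n\geq 3$ which is not of division type. Then every diffeomorphism between connected open subsets of $N$ which preserves $\dca_\mu$ is the restriction of a graded automorphism followed by a left translation.
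\end{corollary}

\begin{proof}
After composing with left translations, we may assume that the map fixes the identity element. It then induces a graded automorphism of the symbol $\mu$. By Theorem \ref{C}, (iii), it coincides with the corresponding automorphism of $N$.
\end{proof}

\end{document}
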